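\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:alg}}

\newcommand{\XBord}{\mathrm{XBord}_2}
\newcommand{\SymMon}{\mathrm{SymMon}}
\newcommand{\Alg}{\mathrm{Alg}^2_{\Bbbk}}
\newcommand{\Frob}{\mathrm{Frob}^G}
\newcommand{\XP}{\mathbb{XP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
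\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\title[Extended Homotopy Field Theories via Arc Systems]{Two-Dimensional Extended Homotopy Field Theories via Arc Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of S\"ozer's classification of two-dimensional extended homotopy field theories with target $K(G,1)$ and values in an arbitrary symmetric monoidal bicategory. Singularity theory and Cerf theory are replaced by two elementary operations, refining subdivisions of a circle and surgering arcs in a surface. The case of the trivial group, due to Schommer-Pries, is not assumed and is reproved along the way. We also recover the classification by quasi-biangular $G$-algebras, where over a general ground ring one centrality condition has to be dropped.
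\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A homotopy field theory (HFT), in the sense of Turaev \cite{Tu}, is a topological field theory whose manifolds carry maps to a fixed space $X$. A $2$-dimensional theory is extended if it is defined down to points. Schommer-Pries \cite{SP} classified the extended theories when $X$ is a point, and S\"ozer \cite{So} classified them when $X$ is a $K(G,1)$-space. Both proofs project a surface to the plane, record the projection by a diagram, and compare diagrams by listing the singularities that occur in paths of projections. Here we prove S\"ozer's theorem by cutting surfaces into discs.

\subsection{Main results}
An \textit{extended X-HFT} with values in a symmetric monoidal bicategory $\CC$ is a symmetric monoidal $2$-functor $\XBord\to\CC$, where $\XBord$ is the bicategory of oriented points, $1$-manifolds, and surfaces over $X$. Such $2$-functors form a bicategory $\SymMon(\XBord,\CC)$. S\"ozer wrote down a list $\XP$ of generators and relations (see Section \ref{sec:pres}). The ways of assigning values in $\CC$ to these generators, subject to the relations, form a bicategory $\XP(\CC)$. His main theorem \cite[Theorem 4.4]{So} is the following.

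\begin{introA}
For every discrete group $G$ and every symmetric monoidal bicategory $\CC$,
\[\SymMon(\XBord,\CC)\simeq \XP(\CC).\]
\end{introA}

The difficulty is to show that two composites of generators are equal whenever they describe the same surface. Let $\F$ be the bicategory defined by the generators and relations. By duality it is enough to consider $2$-morphisms from the empty $1$-manifold to a closed one, and we treat these in three steps.
\begin{enumerate}
\item A subdivision of a closed $1$-manifold $M$ gives a $1$-morphism of $\F$. Passing to common refinements shows that this $1$-morphism $Y(M)$ does not depend on the subdivision.
\item A system of arcs cutting a surface $S$ into discs gives a $2$-morphism $N(S)$ with target $Y(\partial S)$. Adding an arc does not change it, by one triangle identity. Any two systems are related by adding and deleting arcs.
\item Each generator sends $N(S)$ to $N(S')$, where $S'$ is $S$ with that generator glued on. So every composite of generators equals $N(S)$ for the surface $S$ it describes.
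\end{enumerate}
The group costs almost nothing, because bundles over discs are trivial. From \cite{SP} we use three general theorems about symmetric monoidal bicategories, stated in Section \ref{sec:words}. None of them involves manifolds. From \cite{So} we use only definitions.

We then take for $\CC$ the bicategory $\Alg$ of algebras, bimodules, and bimodule maps over a commutative ring $\Bbbk$. Let $\Frob$ be the bicategory of quasi-biangular $G$-algebras and compatible graded Morita contexts (see Section \ref{sec:alg}).

\begin{introB}
There is an equivalence $\SymMon(\XBord,\Alg)\simeq\Frob$. A theory which is strict on $\F$ determines quasi-biangular $G$-algebras $A,B$ and a compatible graded Morita context $\zeta$ between $A$ and $B^{\op}$. Every such triple arises in this way, and the equivalence sends it to $A$.
\end{introB}

This is \cite[Theorems 4.5 and 4.6]{So} with one correction. The definition of a quasi-biangular algebra involves an element $z$, which \cite{So} requires to be central and we do not. The two definitions agree when $\mathbb{Q}\subset\Bbbk$, in particular in the application to the cobordism hypothesis in \cite[Section 4.5]{So}. In positive characteristic the centrality condition leaves out some theories, as we show at the end of Section \ref{sec:alg}. We do not discuss unoriented theories.

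\subsection{Related works}
The theorems and the generators are due to S\"ozer \cite{So}, and for trivial $G$ to Schommer-Pries \cite{SP}. The dictionary between generators and algebra in Section \ref{sec:alg} is also theirs. Pstr\k{a}gowski \cite{Ps} proved a coherence theorem for dual pairs in bicategories and treated framed surfaces.

The plan of dealing first with diffeomorphisms in codimension one and then with handles appears in Lurie's sketch of the cobordism hypothesis \cite{Lu}. Juh\'asz \cite{Ju} and, for bicategories, Ha\"ioun \cite{Hai} carried it out in all dimensions using Cerf theory. Ha\"ioun's theorem is the closest in form to Section \ref{sec:dec}. It takes the theory on diffeomorphisms as given and does not involve a target space. Our construction of $Y$ is a small part of the $1$-dimensional cobordism hypothesis (\cite{Lu}, \cite{Har}), proved directly.

The surgery on arcs in Lemma \ref{lem:arcs} is Hatcher's \cite{Hat}. Kaufmann and Penner \cite{KP} used arcs in place of Morse theory to present open-closed cobordisms. Barkan, Steinebrunner, and Zhang \cite{BSZ} use arc complexes to extend open field theories, with a view to the non-compact cobordism hypothesis. Lemma \ref{lem:coh} is a bicategorical form of the diagram calculus of Joyal and Street \cite{JS}, close to the wire diagrams of \cite{Ba}. Our contribution is to combine these ideas into a direct proof of the presentation.

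\medskip\noindent\textbf{Conventions.} We fix a discrete group $G$ with identity $e$ and a pointed $K(G,1)$-space $(X,x)$. Manifolds are compact and oriented. We round corners and suppress collars without comment. The unit object of a monoidal bicategory is $\one$. References to \cite{So} use the numbering of the arXiv version.

\section{The X-cobordism Bicategory and Its Generators}

\subsection{\textit{G}-manifolds}
Since $X$ is aspherical, a homotopy class of maps $(M,T)\to(X,x)$, with $T$ finite, is the same as an isomorphism class of principal $G$-bundles over $M$ with chosen lifts of the points of $T$. We use the language of bundles. A \textit{$G$-manifold} is a manifold with a principal $G$-bundle, and an \textit{isomorphism} is an orientation preserving diffeomorphism together with a bundle map covering it.

In these terms, the objects of $\XBord$ \cite[Section 2.3]{So} are finite sets of signed points with trivialized bundles. The $1$-morphisms are $1$-dimensional $G$-cobordisms, and the $2$-morphisms are $G$-surfaces with corners up to isomorphism relative to the boundary. The definition in \cite{So} also includes germs of neighborhoods and interior base points. These do not affect the sets of $2$-morphisms, and we omit them. In particular, a $2$-morphism from $\emptyset$ to a closed $1$-manifold $M$ is the class of a $G$-surface $S$ with $\partial S=M$.

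\subsection{Words and diagrams}\label{sec:words}
For a presentation $\mathbb{S}$, let $\F(\mathbb{S})$ be the symmetric monoidal bicategory that it generates. Let $\mathbb{S}(\CC)$ be the bicategory of $\mathbb{S}$-data in $\CC$. Its objects are the assignments of values to the generators which satisfy the relations, that is, the strict symmetric monoidal $2$-functors $\F(\mathbb{S})\to\CC$. Its $1$- and $2$-morphisms are transformations and modifications specified on generators. We use the following results.
\begin{enumerate}
\item[(C1)] A symmetric monoidal $2$-functor which is an equivalence of underlying bicategories is a symmetric monoidal equivalence \cite[Theorem 2.25]{SP}.
\item[(C2)] The inclusion $\mathbb{S}(\CC)\to\SymMon(\F(\mathbb{S}),\CC)$ is an equivalence \cite[Theorem 2.78]{SP}.
\item[(C3)] Every symmetric monoidal bicategory is equivalent to a quasistrict one \cite[Theorem 2.96]{SP}. This notion is recalled in Appendix \ref{app}.
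\end{enumerate}

Fix some objects and some \textit{letters}, that is, $1$-morphisms between tensor products of these objects. A \textit{word} is built by $\circ$ and $\otimes$ from letters, identities, associators, unitors, and braidings. Its \textit{diagram} is its string diagram, regarded as an abstract directed graph. There is a vertex for each occurrence of a letter. The inputs and outputs of each vertex, and of the whole diagram, are ordered. The diagram of a word is \textit{acyclic}, meaning that it has no directed cycle, and every acyclic diagram comes from a word. A $2$-morphism built only from the coherence data of a symmetric monoidal bicategory is called \textit{structural}. It matches the letters of its source with those of its target, and so induces an isomorphism of diagrams.

\begin{lemma}\label{lem:coh}
Every isomorphism between the diagrams of two parallel words is induced by a structural $2$-morphism, and any two structural $2$-morphisms inducing it are equal.
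\end{lemma}

The proof is a sorting argument, given in Appendix \ref{app}. By the lemma, an acyclic diagram labeled by $1$-morphisms has a \textit{value}, defined up to canonical isomorphism. Structural $2$-morphisms are natural in the letters, and they remain structural when words are substituted for letters. Together with the functoriality of $\circ$ and $\otimes$, this gives three rules.
\begin{enumerate}
\item[(D1)] A vertex labeled by the value of a diagram may be replaced by that diagram.
\item[(D2)] A $2$-morphism can be applied at a vertex, and applications at different vertices commute.
\item[(D3)] Every $2$-morphism of $\F(\mathbb{S})$ is a vertical composite of structural $2$-morphisms and of generators applied at single vertices.
\end{enumerate}

\subsection{The presentation}\label{sec:pres}
A \textit{mark} on a $1$-dimensional $G$-manifold is a point, a lift of it to the bundle, and a sign. We think of a mark as an edge of a diagram, directed along the orientation if the sign is $+$ and against it if the sign is $-$. Consider an interval with an initial mark of sign $\sigma$ and a final mark of sign $\tau$. Parallel transport carries the initial lift to the final lift times some $g\in G$, and we denote this interval by $I^{\tau\sigma}_g$. Thus we have \textit{strands} and \textit{elbows}
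\[
I^{++}_g\colon +\to +,\qquad I^{--}_g\colon -\to -,\qquad I^{-+}_g\colon +\otimes-\to\one,\qquad I^{+-}_g\colon \one\to+\otimes-.
\]
Put $\ev=I^{-+}_e$ and $\coev=I^{+-}_e$. Juxtaposition, as in $I^{\tau\sigma}_hI^{\sigma\rho}_g$, denotes the \textit{chain} obtained by joining intervals end to end. In contrast, $\ev\circ\coev$ is a circle and $\coev\circ\ev$ is a pair of disjoint intervals.

\begin{definition}
The presentation $\PP$ has objects $+$ and $-$, and $1$-morphisms $I^{\tau\sigma}_g$, where $I^{\sigma\sigma}_e$ stands for $\id_\sigma$. Its $2$-morphisms are the invertible \textit{mergers}
\[
I^{\tau\sigma}_h\,I^{\sigma\rho}_g\To I^{\tau\rho}_{hg}\qquad(\rho,\sigma,\tau\in\{+,-\},\ g,h\in G),
\]
their inverses, and the four \textit{Morse generators}
\[
u\colon\id_\one\To\ev\circ\coev,\quad \eps\colon\coev\circ\ev\To \id_{+}\otimes\id_-,\quad
\eta\colon\id_{+}\otimes\id_-\To\coev\circ\ev,\quad d\colon\ev\circ\coev\To\id_\one .
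\]
To \textit{split} an interval is to apply an inverse merger. The relations are the following.
\begin{enumerate}
\item[(R1)] The two ways of merging a chain of three intervals agree. A merger with an identity strand is structural.
\item[(R2)] The pairs $(u,\eps)$ and $(\eta,d)$ satisfy the triangle identities of adjunctions $\coev\dashv\ev$ and $\ev\dashv\coev$.
\item[(R3)] The following $2$-morphisms out of $\ev\otimes\id_+$ agree. In the first, split $\ev$ into $I^{--}_e\,\ev$, apply $\eta$ to the two strands, and merge the new $\coev$ with the old $\ev$. In the second, split $\id_+$ into the chain $\coev\;\ev$, apply $\eps$ to the new $\coev$ and the old $\ev$, and merge the resulting negative strand with the new $\ev$.
\item[(R4)] We have $c_gu=u$ and $dc_g=d$ for all $g\in G$. Here $c_g$ is the automorphism of $\ev\circ\coev$ which splits $\ev$ into $I^{--}_{g^{-1}}\,\ev\,I^{++}_g$ and merges both strands into $\coev$.
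\end{enumerate}
We write $\F=\F(\PP)$.
\end{definition}

The mergers of two elbows are the cusps. For alternating signs (R1) is the swallowtail relation, and (R3) is the cusp flip.

Each generating $2$-morphism is represented in $\XBord$ by a disc: a rectangle, a cup, a cap, or a saddle. The two sides of each relation are discs with the same boundary. They are therefore equal in $\XBord$, since an isomorphism between the boundaries of two $G$-discs extends over the discs. We obtain a strict symmetric monoidal \textit{realization} $2$-functor
\[|-|\colon\F\to\XBord .\]

S\"ozer's list $\XP$ is $\PP$ with some redundancy. It has the same objects and $1$-morphisms. Its $2$-morphisms are products of strands, actions of a pair of strands on an elbow, and cusps, all with inverses, together with cups, caps, and saddles carrying arbitrary labels of trivial total holonomy. Its relations are drawn in \cite[Theorem 4.2]{So} and described in words in \cite[Section 4.3]{So}. We need only three features of this list.
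\begin{enumerate}[(a)]
\item Its relations hold in $\XBord$.
\item They imply (R1)--(R4). Relation (R1) consists of the laws of two strongly graded algebras and a graded Morita context between them, which $\XP$ imposes on strands, elbows, and cusps. Relations (R2) and (R3) are its Morse and cusp flip relations with trivial labels. Relation (R4) is obtained by sliding a label along a cup or cap, once at each mark.
\item Its generators are composites of those of $\PP$. An action of a pair of strands consists of two mergers, and the sliding relations express labeled cups, caps, and saddles through unlabeled ones and mergers.
\end{enumerate}

\section{The Decompositions of Circles and Surfaces}\label{sec:dec}
In this section $M$ is a closed $1$-dimensional $G$-manifold, and we work in the category $\F(\one,\one)$.

\subsection{Markings}
A \textit{marking} of $M$ is a finite set $T$ of marks at distinct points such that both signs occur on every circle. It defines a diagram whose edges are the marks and whose vertices are the intervals between them. A directed cycle would be a circle with constant sign, so this diagram is acyclic. Let $Y(M,T)$ be its value.

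If $T'\subset T$ are markings, forgetting the marks of $T\setminus T'$ one at a time gives a composite of mergers $f_{T,T'}\colon Y(M,T)\to Y(M,T')$. The order does not matter. Indeed, two consecutive steps commute by (R1) if the two marks are adjacent, and by (D2) if they are not.

\begin{lemma}\label{lem:Y}
There are isomorphisms $\gamma_{T,T'}\colon Y(M,T)\to Y(M,T')$ for all pairs of markings, natural under isomorphisms of $M$, such that $\gamma_{T',T''}\gamma_{T,T'}=\gamma_{T,T''}$, and $\gamma_{T,T'}=f_{T,T'}$ when $T'\subset T$. Their realizations are the cylinder on $M$.
\end{lemma}
\begin{proof}
For markings $T,U$ with no point in common, put $\gamma_{T,U}=f_{T\cup U,U}\,f_{T\cup U,T}^{-1}$. Then $\gamma_{U,T}=\gamma_{T,U}^{-1}$. If $T,U,V$ are pairwise disjoint, then $\gamma_{U,V}\gamma_{T,U}=\gamma_{T,V}$, because all three maps can be computed from $T\cup U\cup V$.

For arbitrary $T,T'$, choose $U$ disjoint from both and put $\gamma_{T,T'}=\gamma_{U,T'}\gamma_{T,U}$. By the identity above, two disjoint choices of $U$ give the same map. Hence so do any two choices, since both are disjoint from a third. Transitivity follows by using one $U$ for all three markings. If $T'\subset T$, computing from $T\cup U$ gives $f_{T,T'}$. Finally, every merger is realized by a cylinder.
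\end{proof}

We identify all the $Y(M,T)$ by these isomorphisms and call the result $Y(M)$. An isomorphism $\varphi\colon M\to M'$ identifies the diagrams of $T$ and $\varphi(T)$. By Lemma \ref{lem:coh} it induces $Y(\varphi)\colon Y(M)\to Y(M')$. This is functorial, and its realization is the mapping cylinder of $\varphi$. Since any marking may be used to compute it,
\begin{equation}\label{eq:local}
Y(\varphi)=\id\quad\text{if $\varphi\colon M\to M$ fixes each mark of some marking.}
\end{equation}

A word $L\colon\one\to\one$ gives a marking of $|L|$ with one mark for each edge of its diagram, so that $L=Y(|L|)$. By (R1), it makes no difference whether identity strands are counted as vertices.

\subsection{Moves}
Let $\alpha\colon w\To w'$ be a $2$-morphism between the values of two diagrams of intervals. A \textit{site} for $\alpha$ is an embedding of the $G$-manifold $|w|$ in $M$. Let $M_\alpha$ be the result of replacing its image by $|w'|$. A marking of $M$ is \textit{adapted} if its marks on the site are those of $w$, and the diagram stays acyclic when $w$ is contracted to a single vertex. (If $w$ is empty, this vertex is isolated.) Applying $\alpha$ at that vertex gives a \textit{move}
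\[\alpha\colon Y(M)\to Y(M_\alpha).\]

\begin{lemma}\label{lem:moves}
Adapted markings exist, and the move does not depend on which one is used. Moves at disjoint sites commute.
\end{lemma}
\begin{proof}
Let $U$ consist of the marks of the site and of marks of both signs on each component of its complement. A directed cycle in the contracted diagram would run through the whole of such a component, so $U$ is adapted. Given adapted markings $T$ and $T'$, choose $U$ disjoint from them outside the site. Then
\[T\subset T\cup U\supset U\subset T'\cup U\supset T'.\]
All intermediate markings are adapted, since splitting a vertex creates no directed cycle. By (D2), forgetting a mark outside the site commutes with $\alpha$. This proves independence. For two disjoint sites, put marks of both signs on each component of the complement of their union, contract both sites, and use (D2).
\end{proof}

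Moves are natural under isomorphisms. By (D1) a composite of $2$-morphisms acts by the composite of the corresponding moves, so the relations of $\PP$ can be used at any site. A merger acts as $Y(\varphi)$ for the evident isomorphism $\varphi\colon M\to M_\alpha$. By \eqref{eq:local}, the parametrizations of the intervals in a move play no role.

Let $C$ be a circle whose bundle is trivial. A section and an ordered pair of distinct points identify $C$ with $|\ev\circ\coev|$, and so give a move $u_C\colon Y(M)\to Y(M\sqcup C)$.

\begin{lemma}\label{lem:birth}
The move $u_C$ does not depend on the section or on the two points.
\end{lemma}
\begin{proof}
One point can be moved to any new position by a diffeomorphism which is the identity near the other point. Lift it so as to preserve the section, and extend it by the identity of $M$. It fixes a marking, so it acts trivially by \eqref{eq:local}. Thus the points do not matter. To compare two sections, place the points used for the second inside the interval $\ev$ of the first, in the same order. The isomorphism $\gamma$ between the two markings is then $c_g$ for some $g$, and (R4) applies.
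\end{proof}

\subsection{Cut systems}
Let $S$ be a $G$-surface without closed components. A \textit{band} in $S$ is an embedded rectangle which meets $\partial S$ exactly in two opposite edges, its \textit{ends}. After it is deleted, its other two edges become part of the boundary. Choose a section over the band and use it to mark one of these edges as $\ev$ and the other as $\coev$. This is a site for $\eps$, and the move restores the band. We regard these choices as part of the band.

A \textit{cut system} $\cA$ is a finite set of disjoint bands whose deletion leaves a disjoint union of discs $D_1,\dots,D_n$. Parallel and boundary-parallel bands are allowed. Cut systems exist, because $S$ can be built from handles of index $0$ and $1$. Define
\[
N(S,\cA)=\Big(\prod_{a\in\cA}\eps_a\Big)\Big(\prod_{i=1}^n u_{\partial D_i}\Big)\colon\ \id_\one\to Y(\partial S).
\]
By Lemma \ref{lem:moves} the order within each product is irrelevant. The realization of $N(S,\cA)$ is $S$.

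\begin{lemma}\label{lem:arcs}
The $2$-morphism $N(S)=N(S,\cA)$ does not depend on $\cA$.
\end{lemma}
\begin{proof}
First add to $\cA$ a disjoint band $a$. It cuts one of the discs $D$ into two discs $D'$ and $D''$. We may apply $\eps_a$ before the other saddles, so we must show that $\eps_a\,u_{\partial D'}\,u_{\partial D''}=u_{\partial D}$. By Lemma \ref{lem:birth}, we may mark $\partial D'$ and $\partial D''$ at the corners of $a$, using the section over $a$. The left side is then
\[
\id_\one\xrightarrow{\ u\ }\ev\circ\coev\xrightarrow{\ u\ast\id\ }\ev\circ\coev\circ\ev\circ\coev\xrightarrow{\ \id\ast\eps\ast\id\ }\ev\circ\coev .
\]
This equals $u$ by (R2). So adding a band does not change $N$.

In particular, we can replace a band by a parallel one, by adding the new band and deleting the old. Doing this twice replaces a band by a thinner one with any section and marks. We may therefore speak of systems of arcs, and assume that two given systems $\cA$ and $\cB$ are transverse with distinct endpoints.

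We use induction on the number of crossings, following \cite{Hat}. If there are none, both systems are contained in $\cA\cup\cB$. Otherwise, take an arc of $\cB$ which meets $\cA$. Let $b$ be its segment from one endpoint to the first crossing, and let $a\in\cA$ be the arc crossed. Join $b$ to each of the two halves of $a$, and push the resulting arcs $a',a''$ slightly off $a\cup b$. They are disjoint from $\cA$ and from each other, and together with $a$ they cut off a hexagon containing $b$. In the cut system $\cA\cup\{a',a''\}$, the arc $a$ separates this hexagon from a different disc. Deleting $a$ therefore leaves a cut system. It gives the same $N$ as $\cA$ and has fewer crossings with $\cB$.
\end{proof}

For a site of $\alpha$ on $\partial S$, let $S_\alpha$ be $S$ with $|\alpha|$ glued on along the site. Its boundary is $(\partial S)_\alpha$.

\begin{prop}\label{prop:N}
The definition of $N(S)\colon\id_\one\to Y(\partial S)$ extends to all $G$-surfaces in such a way that
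\begin{enumerate}[(i)]
\item $N(\emptyset)=\id$ and $|N(S)|=S$;
\item $Y(\partial\varphi)\,N(S)=N(S')$ for every isomorphism $\varphi\colon S\to S'$;
\item $\alpha\,N(S)=N(S_\alpha)$ for every generator $\alpha$ and every site for it on $\partial S$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume first that $S$ and $S_\alpha$ have no closed components. Then (i) and (ii) follow from Lemma \ref{lem:arcs}, and (ii) gives (iii) for mergers and their inverses. For $u$, statement (iii) is immediate. For $\eps$, choose a cut system of $S$ whose ends avoid the site, and add the new band to it.

For $\eta$, mark as $\ev$ a short interval of $\partial S$ just before the negative strand of the site. Relation (R3) then writes the move $\eta$ as a composite of mergers, their inverses, and a move $\eps$. The same equation holds between their realizations, so (iii) holds for $\eta$.

For $d$, let $C=|\ev\circ\coev|$ be the site. Since $S_d$ has no closed component, some band joins $C$ to another boundary circle of $S$. Take one of its ends to be the interval $\coev$ of $C$. Extend the section of $C$ over the band and mark the other end as $\ev$. Let $S'$ be $S$ with this band deleted. Its boundary contains the chain $I^{--}_e\,\ev\,I^{++}_e$ formed by the two long edges of the band and the rest of $C$, and $S=S'_\eta$ for the site formed by the two strands. On this chain, $\eta$ followed by $d$ is the triangle composite
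\[
\ev\xrightarrow{\ \id\ast\eta\ }\ev\circ\coev\circ\ev\xrightarrow{\ d\ast\id\ }\ev ,
\]
which is the identity both in $\F$ and in $\XBord$. Hence there is an isomorphism $\varphi\colon S'\to S_d$ such that $d\eta=Y(\partial\varphi)$, and
\[d\,N(S)=d\,\eta\,N(S')=Y(\partial\varphi)\,N(S')=N(S_d).\]

Now let $S$ be arbitrary. Choose finitely many disjoint discs in its interior, at least one in each closed component, and mark their boundaries as sites for $d$. Let $S^\circ$ be their complement, and put $N(S)=(\prod d)\,N(S^\circ)$. By the case of $d$ above and Lemma \ref{lem:moves}, removing one more disc does not change $N(S)$. So disjoint choices give the same result. Any two choices are disjoint from two choices of small discs which are disjoint from each other, so $N(S)$ is well defined. Statements (i) and (ii) follow. For $\alpha\neq d$, statement (iii) follows from the case of $S^\circ$, because moves at disjoint sites commute. For $\alpha=d$ it holds by definition, once we include the new disc among those removed from $S_d$.
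\end{proof}

\section{The Classification Theorems}

\subsection{Arbitrary target bicategories}

\begin{prop}\label{prop:equiv}
The realization $|-|\colon\F\to\XBord$ is a symmetric monoidal equivalence.
\end{prop}
\begin{proof}
We use (C1). Every object of $\XBord$ is equivalent to a tensor product of signed points. Every $1$-dimensional $G$-cobordism can be cut into intervals by marks, with both signs on each circle, and is therefore isomorphic to the realization of a word. It remains to show that realization is bijective on $2$-morphisms.

Consider first $\Hom(\id_\one,L)$ for a word $L\colon\one\to\one$. By Proposition \ref{prop:N}(i) and (ii), the map $S\mapsto N(S)$ is a well-defined right inverse to realization. Let $\theta\colon\id_\one\To L$ be any $2$-morphism. By (D3) it is a composite of structural $2$-morphisms and of generators applied at single vertices. The former have the form $Y(\varphi)$ by Lemma \ref{lem:coh}, and the latter are moves. Starting from $N(\emptyset)=\id$ and applying Proposition \ref{prop:N}(ii) or (iii) at each step, we get $\theta=N(|\theta|)$. So realization is bijective on $\Hom(\id_\one,L)$.

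The general case follows by duality. The mergers of two elbows make $+$ and $-$ dual to each other, so every object $a$ has a dual $a^*$. Composition with the coevaluation gives an equivalence $\F(a,b)\simeq\F(\one,b\otimes a^*)$. Next, every $1$-morphism $f$ has a right adjoint $f^R$. Indeed, strands and structural $1$-morphisms are equivalences, $\ev$ and $\coev$ have right adjoints by (R2), and every elbow is isomorphic to $\ev$ or $\coev$ composed with a strand. For $f,f'\colon\one\to c$ this gives a bijection
\[\Hom(f,f')\cong\Hom(\id_\one,f^R\circ f').\]
Realization carries these duals and adjunctions to duals and adjunctions, so it commutes with both reductions.
\end{proof}

\begin{theorem}\label{thm:main}
For every discrete group $G$ and every symmetric monoidal bicategory $\CC$,
\[\SymMon(\XBord,\CC)\simeq\PP(\CC)\simeq \XP(\CC).\]
\end{theorem}
\begin{proof}
By (a) and (b) of Section \ref{sec:pres}, realization factors as $\F\to\F(\XP)\to\XBord$. The first $2$-functor is the identity on objects and $1$-morphisms. It is surjective on $2$-morphisms by (c), and injective on them by Proposition \ref{prop:equiv}. So both $2$-functors are symmetric monoidal equivalences. Precompose with them and apply (C2).
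\end{proof}

\subsection{\texorpdfstring{$\Alg$}{Alg}-valued theories}\label{sec:alg}
A $G$-graded $\Bbbk$-algebra $A=\bigoplus_gA_g$ is \textit{strongly graded} if $A_gA_h=A_{gh}$ for all $g,h$. In that case $A_g\otimes_{A_e}W_h\to W_{gh}$ is bijective for every graded $A$-module $W$ \cite{Da}. A \textit{graded Morita context} from $A$ to $A'$ consists of graded bimodules ${}_{A'}U_A$ and ${}_AV_{A'}$ with graded bimodule isomorphisms $U\otimes_AV\cong A'$ and $V\otimes_{A'}U\cong A$ satisfying the triangle identities. We write these isomorphisms as products. An \textit{equivalence} of contexts is a pair of graded bimodule maps preserving the products.

\begin{definition}
A \textit{quasi-biangular $G$-algebra} is a strongly graded algebra $A$ with a linear map $\Lambda\colon A_e\to\Bbbk$ satisfying the following conditions.
\begin{enumerate}[(i)]
\item $\Lambda(ab)=\Lambda(ba)$ for all $g\in G$, $a\in A_g$, and $b\in A_{g^{-1}}$.
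\item Each $A_g$ is finitely generated projective over $\Bbbk$, and $\Lambda(ab)$ is a perfect pairing of $A_g$ with $A_{g^{-1}}$. Its \textit{inner product element} $\sum_ip_i^g\otimes q_i^g$ is defined by $a=\sum_ip^g_i\Lambda(q_i^ga)$ for $a\in A_g$.
\item There is $z\in A_e$ with $\sum_ip_i^gzq_i^g=1$ for all $g$.
\end{enumerate}
A graded Morita context from $(A,\Lambda)$ to $(A',\Lambda')$ is \textit{compatible} if $\Lambda'(xy)=\Lambda(yx)$ for all $x\in U_e$ and $y\in V_e$. These algebras, compatible contexts, and their equivalences form the bicategory $\Frob$.
\end{definition}

In \cite{So} a compatible context is also required to preserve the inner product elements. This is automatic, since $\Lambda$ determines them.

Let $\PP_1$ be the presentation obtained from $\PP$ by omitting the Morse generators and (R2)--(R4).

\begin{lemma}\label{lem:one}
The objects of $\PP_1(\Alg)$ are the triples $(A,B,\zeta)$ consisting of two strongly graded algebras and a graded Morita context between $A$ and $B^{\op}$. The assignment $A\mapsto E(A)=(A,A^{\op},\id)$ extends to an equivalence from the bicategory of strongly graded algebras, graded Morita contexts, and their equivalences to $\PP_1(\Alg)$.
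\end{lemma}
\begin{proof}
Given an object $E$, put $K^+=E(+)$ and $K^-=E(-)^{\op}$. The value $E^{\tau\sigma}_g$ of $I^{\tau\sigma}_g$ is a $(K^\tau,K^\sigma)$-bimodule. The value of a chain is the tensor product along the chain, which we also write by juxtaposition. The mergers are associative unital isomorphisms $E^{\tau\sigma}_hE^{\sigma\rho}_g\cong E^{\tau\rho}_{hg}$. Summing over $G$ gives $A=E^{++}$, $B^{\op}=E^{--}$, and $\zeta=(E^{-+},E^{+-})$. This proves the first claim.

A $1$-morphism $E\to \bar E$ consists of a $(\bar K^+,K^+)$-bimodule $U$, a $(K^-,\bar K^-)$-bimodule $V$, and isomorphisms
\begin{equation}\label{eq:four}
\theta_g\colon\bar E^{+-}_g\cong UE^{+-}_gV,\qquad \bar E^{++}_gU\cong UE^{++}_g,\qquad V\bar E^{--}_g\cong E^{--}_gV,\qquad V\bar E^{-+}_gU\cong E^{-+}_g
\end{equation}
which commute with the mergers. Take $\bar E=E(A)$, $U=K^+$, $V=E^{-+}_e$, and the isomorphisms given by the mergers of $E$. Since $U$ and $V$ are invertible, this is an equivalence $E\simeq E(A)$.

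Now consider a $1$-morphism $E(A)\to E(A')$. For $g=e$, the first and last isomorphisms in \eqref{eq:four} read $A'_e\cong UV$ and $VU\cong A_e$. Compatibility with the cusps gives the triangle identities, so $(U,V)$ is a Morita context. Compatibility with the mergers of $I^{++}_gI^{+-}_e$, $I^{+-}_eI^{--}_g$, and $I^{-+}_eI^{++}_g$ determines the last three families in \eqref{eq:four} from this context and $\theta$. Compatibility with the merger of $I^{++}_hI^{+-}_g$ then says that $\theta\colon A'\to UAV$ is an isomorphism of graded algebras.

Conversely, suppose we are given a Morita context $(U,V)$ and such a $\theta$ extending $A'_e\cong UV$. Identify $A'$ with $UAV$, and define the other isomorphisms in \eqref{eq:four} by cancelling $VU$. They commute with every merger, because both routes cancel the same pairs $VU$ and multiply in $A$. Finally, the data $(U,V,\theta)$ are equivalent to the graded Morita context $(UA,AV)$, from which they are recovered by taking degree $e$ parts. The $2$-morphisms on both sides are pairs of bimodule maps on $U$ and $V$ which preserve these data.
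\end{proof}

\begin{theorem}\label{thm:alg}
There is an equivalence $\SymMon(\XBord,\Alg)\simeq\Frob$. A theory which is strict on $\F$ determines quasi-biangular $G$-algebras $A,B$ and a compatible graded Morita context $\zeta$ between $A$ and $B^{\op}$. Every such triple arises in this way, and the equivalence sends it to $A$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} we must compute $\PP(\Alg)$. Values of the Morse generators can be transported uniquely along an equivalence in $\PP_1(\Alg)$. So by Lemma \ref{lem:one} it is enough to find their possible values on $E(A)$.

Put $K=A_e$. The circle $\ev\circ\coev$ has value $K/[K,K]$, and $c_g[ba]=[ab]$ for $a\in A_g$ and $b\in A_{g^{-1}}$. Thus $d$ is a trace $\Lambda$ on $K$, and $u$ is a class $[z]$. The source and target of a saddle are both $K\otimes K$, with one action of $K$ for each of the four marks. So $\eta$ is given by a tensor $\eta(1\otimes1)=\sum p_i\otimes q_i$ such that
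\begin{equation}\label{eq:cas}
\sum ap_i\otimes q_i=\sum p_i\otimes q_ia,\qquad \sum p_ia\otimes q_i=\sum p_i\otimes aq_i\qquad(a\in K).
\end{equation}
The triangle identities for $(\eta,d)$ read $\sum p_i\Lambda(q_i)=1=\sum\Lambda(p_i)q_i$. With \eqref{eq:cas} they give $\sum p_i\Lambda(q_ia)=a=\sum\Lambda(ap_i)q_i$. This is condition (ii) for $g=e$, with inner product element $\sum p_i\otimes q_i$. Conversely, the inner product element of a trace with perfect pairing is symmetric and satisfies all these equations. Relation (R3) says that $\eps$ is given by the same tensor. Both triangle identities for $(u,\eps)$ then read
\begin{equation}\label{eq:z}
\sum p_izq_i=1 .
\end{equation}
A counit determines its unit, so all solutions $z$ of \eqref{eq:z} have the same class. Hence $\Lambda$ determines all four Morse generators. The relations $dc_g=d$ are condition (i).

Assume that all of this holds. We show that (ii), (iii), and $c_gu=u$ follow for every $g$. Write $1=\sum a_jb_j$ with $a_j\in A_g$ and $b_j\in A_{g^{-1}}$. For $x\in A_g$ and $y\in A_{g^{-1}}$,
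\[
x=\sum a_jp_i\,\Lambda(q_ib_jx),\qquad y=\sum\Lambda(ya_jp_i)\,q_ib_j .
\]
So (ii) holds with inner product element $\sum a_jp_i\otimes q_ib_j$, and then \eqref{eq:z} gives (iii). Next write $1=\sum b'_ja'_j$ with $a'_j\in A_g$ and $b'_j\in A_{g^{-1}}$, so that $c_g[z]=[z']$ for $z'=\sum a'_jzb'_j$. By (i),
\[
\sum p_ia'_j\,\Lambda(b'_jq_ix)=\sum p_i\,\Lambda(q_ixb'_j)\,a'_j=\sum xb'_ja'_j=x .
\]
So the inner product element also equals $\sum p_ia'_j\otimes b'_jq_i$. Now (iii) says that $z'$ solves \eqref{eq:z}, and therefore $c_g[z]=[z]$. Thus the extensions of $E(A)$ to an object of $\PP(\Alg)$ are exactly the maps $\Lambda$ which make $A$ quasi-biangular.

A graded Morita context commutes with $d$ exactly when it is compatible. It then commutes with the other Morse generators, since their transports along it are determined by the transport of $d$. The Morse generators impose no condition on $2$-morphisms. Hence $\PP(\Alg)\simeq\Frob$.

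An arbitrary object of $\PP(\Alg)$ is a triple $(A,B,\zeta)\simeq E(A)$ together with such a map $\Lambda$ on $A$. Transport along $\zeta$, viewed as an equivalence $E(A)\simeq E(B^{\op})$, gives the unique quasi-biangular structure on $B^{\op}$ for which $\zeta$ is compatible. Conditions (i)--(iii) pass to opposite algebras, so the remaining claims follow.
\end{proof}

\begin{remark}
Suppose that $\mathbb{Q}\subset\Bbbk$. By \eqref{eq:cas} and \eqref{eq:z} the algebra $K$ is separable, so it is Azumaya over its center and becomes a matrix algebra after a faithfully flat extension, locally on the center \cite{KO}. The center of a matrix algebra over a $\mathbb{Q}$-algebra surjects onto its quotient by commutators, so the same holds for $K$. Thus $z$ can be chosen central, as required in \cite[Definition 4.5]{So}.

This fails in general. Let $G$ be trivial, let $\Bbbk$ be a field of characteristic $p$, and let $K$ be a central simple algebra of degree divisible by $p$, for example $M_p(\Bbbk)$. Let $\Lambda$ be the reduced trace. After splitting $K$ one sees that $\sum p_izq_i=\Lambda(z)\cdot1$. So \eqref{eq:z} has a solution and $K$ defines a theory. But $\Lambda(1)=0$, so there is no central solution, either for $\Lambda$ or for any multiple of it. If $K$ is a division algebra, the same holds for every algebra Morita equivalent to $K$.
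\end{remark}

\appendix
\section{Coherence for Acyclic Diagrams}\label{app}

\subsection{Quasistrict symmetric monoidal 2-categories}
A \textit{quasistrict} symmetric monoidal $2$-category (\cite{SP}; see also \cite{Ba}, \cite{GJO}) is a strict $2$-category whose tensor product is strictly associative and unital, and is a strict $2$-functor in each variable separately. All its structural $2$-morphisms are composites of the \textit{interchangers}
\[\phi_{f,g}\colon(f\otimes\id)\circ(\id\otimes g)\To(\id\otimes g)\circ(f\otimes\id)\]
and their inverses. These are natural in $f$ and $g$, and compatible with composition and with tensoring by objects. The braiding $\beta$ satisfies the axioms of a symmetry strictly and is strictly natural in each variable separately. The interchangers $\phi_{f,\beta}$ and $\phi_{\beta,g}$ are identities, and conjugation by $\beta$ turns $\phi_{f,g}$ into $\phi_{g,f}^{-1}$.

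\subsection{Proof of Lemma \ref{lem:coh}}
Rename the letters of the two words $w,w'$ so that neither word repeats a letter, and vertices matched by the given isomorphism have the same letter. The words now have the same diagram $\Gamma$. Let $\F_0$ be the symmetric monoidal bicategory freely generated by the objects and the new letters. The structural $2$-morphisms inducing the given isomorphism are the images of the $2$-morphisms $w\To w'$ of $\F_0$, so we must show that there is exactly one of these. By (C3) and (C2) there is a strict symmetric monoidal equivalence from $\F_0$ to a quasistrict $\mathcal{Q}$. It is bijective on $2$-morphisms, so we may compute in $\mathcal{Q}$.

Call a linear order on the vertices of $\Gamma$ a \textit{schedule} if every edge goes forward. A schedule defines a $1$-morphism of $\mathcal{Q}$: for each vertex in turn, permute its inputs to the front and apply its letter, and at the end permute the outputs into their prescribed order. By the properties of $\beta$, the result does not depend on the permutations chosen. The image of any word with diagram $\Gamma$ is of this form.

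If two consecutive vertices of a schedule are not joined by an edge, an interchanger \textit{exchanges} them. Again this does not depend on the permutations chosen, and exchanging them back gives the inverse. Exchanges of disjoint pairs commute. For three consecutive vertices with no edges between them, the two ways of reversing their order by three exchanges agree, by the naturality of $\phi$. The image of any $2$-morphism $w\To w'$ is a sequence of exchanges. It therefore suffices to show that any two schedules are joined by such a sequence, and that all such sequences have the same composite.

Fix the final schedule, and call an exchange \textit{decreasing} if it lowers the number of inversions relative to it. Every other schedule has an inverted pair of consecutive vertices. They occur in both orders in schedules, so they are not joined by an edge and can be exchanged. Hence a decreasing sequence leads from each schedule to the final one. Two different decreasing exchanges out of the same schedule can be completed to one of the commuting squares or hexagons above, using only decreasing exchanges. By induction on the number of inversions, all decreasing sequences from a given schedule to the final one have the same composite. Every exchange is decreasing or is the inverse of a decreasing one, so every sequence to the final schedule has this same composite. \qed

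\begin{thebibliography}{BSZ}

\bibitem[BSZ]{BSZ} S.~Barkan, J.~Steinebrunner, and A.~Y.~Zhang, \textit{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

\bibitem[Ba]{Ba} B.~Bartlett, \textit{Quasistrict symmetric monoidal 2-categories via wire diagrams}, arXiv:1409.2148.

\bibitem[Da]{Da} E.~C.~Dade, \textit{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.

\bibitem[GJO]{GJO} N.~Gurski, N.~Johnson, and A.~M.~Osorno, \textit{K-theory for 2-categories}, Adv. Math. 322 (2017), 378--472.

\bibitem[Hai]{Hai} B.~Ha\"ioun, \textit{Defining extended TQFTs via handle attachments}, arXiv:2412.14649.

\bibitem[Har]{Har} Y.~Harpaz, \textit{The cobordism hypothesis in dimension 1}, arXiv:1210.0229.

\bibitem[Hat]{Hat} A.~Hatcher, \textit{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem[JS]{JS} A.~Joyal and R.~Street, \textit{The geometry of tensor calculus, I}, Adv. Math. 88 (1991), 55--112.

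\bibitem[Ju]{Ju} A.~Juh\'asz, \textit{Defining and classifying TQFTs via surgery}, Quantum Topol. 9 (2018), 229--321.

\bibitem[KP]{KP} R.~M.~Kaufmann and R.~C.~Penner, \textit{Closed/open string diagrammatics}, Nuclear Phys. B 748 (2006), 335--379.

\bibitem[KO]{KO} M.-A.~Knus and M.~Ojanguren, \textit{Th\'eorie de la descente et alg\`ebres d'Azumaya}, Lecture Notes in Math. 389, Springer, 1974.

\bibitem[Lu]{Lu} J.~Lurie, \textit{On the classification of topological field theories}, Current Developments in Mathematics 2008, Int. Press, 2009, 129--280.

\bibitem[Ps]{Ps} P.~Pstr\k{a}gowski, \textit{On dualizable objects in monoidal bicategories, framed surfaces and the Cobordism Hypothesis}, arXiv:1411.6691.

\bibitem[SP]{SP} C.~J.~Schommer-Pries, \textit{The classification of two-dimensional extended topological field theories}, Ph.D. thesis, University of California, Berkeley, 2009; revised version, arXiv:1112.1000.

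\bibitem[So]{So} K.~S\"ozer, \textit{Two-dimensional extended homotopy field theories}, Algebr. Geom. Topol. 23 (2023), 3909--3996; arXiv:1909.04187.

\bibitem[Tu]{Tu} V.~Turaev, \textit{Homotopy quantum field theory}, EMS Tracts in Mathematics 10, European Mathematical Society, 2010.

\end{thebibliography}
\end{document}
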